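\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ot}{\otimes}
\newcommand{\UD}{U(\mathcal{D},\lambda)}
\newcommand{\BV}{\mathcal{B}(V)}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Calabi-Yau pointed Hopf algebras via leading terms]
{Calabi-Yau pointed Hopf algebras of finite Cartan type via leading terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Yu and Zhang that describes the
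rigid dualizing complex of a pointed Hopf algebra $\UD$ of finite Cartan type
and decides when this algebra is Calabi-Yau. For a suitable choice of degrees
of the root vectors, the answer is determined by leading terms. The same
argument proves their theorem on Nichols algebras.
\end{abstract}

\maketitle

\section*{Introduction}

The pointed Hopf algebras $A=\UD$ of finite Cartan type were introduced by
Andruskiewitsch and Schneider \cite{AS}. They include the quantized enveloping
algebras $U_q(\mathfrak g)$, whose rigid dualizing complexes were found by
Chemla \cite{C}. Yu and Zhang \cite[Thm.~2.3]{YZ} computed the rigid dualizing
complex of every $\UD$ and determined which of these algebras are Calabi-Yau.
Their proof passes through the homological integral. It computes
$\Ext^*_A(\kk,A)$ by Chemla's method, using a multi-filtration and a smash
product decomposition of the associated graded algebra. It then applies two
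general theorems on Artin-Schelter Gorenstein Hopf algebras, due to Brown and
Zhang \cite{BZ} and to He, Van Oystaeyen and Zhang \cite{HVZ}. The associated
Nichols algebra is treated in \cite[Sec.~3]{YZ} by a second and longer argument,
which involves Stefan's spectral sequence. Later results on iterated Ore
extensions \cite{LWW,GY} apply to the Nichols algebra. When linking relations
are present, however, the root vectors do not in general give such a
presentation of $A$.

Our aim is a direct proof. It starts from the PBW basis and the commutation
relations of the root vectors, as \cite{YZ} does. From there it needs only the
Koszul complex of a commutative ring and induction on degree. It uses no
spectral sequence, no homological integral and no theorem on the homology of
Hopf algebras. The homological integral is recovered at the end as a corollary.

The idea is as follows. We degenerate $A$ to a quantum polynomial algebra, whose
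dualizing complex is twisted by conjugation with the product of the variables.
This determines the twisting automorphism of $A$ up to terms of lower degree.
Such terms cannot be ignored in general: for the enveloping algebra of a Lie
algebra they are the whole answer \cite{Ye}. We therefore choose the degrees so
that all the generators $x_k$ have the same degree, and only the group algebra
lies below it. The relation $g_kx_k=q_{kk}x_kg_k$ then forces the lower terms to
vanish.

The tools themselves are known. The degeneration goes back to De Concini and
Kac \cite{DK}, and ways of realizing it by an $\NN$-filtration are studied in
\cite{BGL,BFF}. The formula for quantum polynomial algebras can be found in
\cite[Prop.~4.1]{LWW}, and we derive it by twisting a grading, as in \cite{Z}.
The closest precedent for our approach is Yekutieli's lifting of the twisting
automorphism from a connected graded algebra \cite[Prop.~1.1]{Ye}; see also
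\cite{SL,WZ}. It is used for the Nichols algebra in \cite[Sec.~3]{YZ}, after the
lower terms have been excluded by means of the theorem on $\UD$. What we add is
the choice of degrees that lets the lifting argument settle $\UD$ itself. All
four lemmas on which the proof rests are proved in full.

Section 1 contains the definitions and the structure theorem that we quote.
In Section 2 we prove the main result, Theorem \ref{main}. In Section 3 we
apply the same lemmas to Nichols algebras.

\section{Preliminaries}

The base field $\kk$ is algebraically closed. Noetherian means left and right
Noetherian. We identify $A$-bimodules with modules over $A^e=A\ot A^{op}$. In
$\Hom_{A^e}(-,A^e)$ the homomorphisms are taken with respect to the outer
structure of $A\ot A$. The result is a bimodule through the inner structure
$a(b\ot c)a'=ba'\ot ac$.

For an automorphism $\phi$ of $A$, the bimodule $A_\phi$ is the free left module
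on a generator $u$ with $ua=\phi(a)u$. The bimodule ${}_\phi A$ is defined
symmetrically, and ${}_\phi A\cong A_{\phi^{-1}}$. We have
$A_\phi\cong A_{\phi'}$ exactly when $\phi'\phi^{-1}$ is inner.

\subsection{The algebra $\UD$}
A \emph{generic datum of finite Cartan type} $(\mathcal D,\lambda)$ consists of
the following.
\begin{itemize}
\item A free abelian group $\Gamma$ with basis $y_1,\dots,y_s$.
\item A Cartan matrix $(a_{ij})_{1\le i,j\le\theta}$ of finite type, with minimal
symmetrizing integers $d_i>0$. We write $i\sim j$ if $i$ and $j$ lie in the same
component of the Dynkin diagram.
\item For each component $I$, a scalar $q_I\in\kk^\times$ that is not a root of
unity.
\item Elements $g_i\in\Gamma$ and characters $\chi_i$ of $\Gamma$ such that the
scalars $q_{ij}=\chi_j(g_i)$ satisfy $q_{ii}=q_I^{d_i}$ and
$q_{ij}q_{ji}=q_I^{d_ia_{ij}}$ for $i\in I$ and all $j$.
\item Scalars $\lambda_{ij}\in\{0,1\}$, for $i<j$ and $i\nsim j$, which vanish if
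$g_ig_j=1$ or $\chi_i\chi_j\ne\varepsilon$.
\end{itemize}
In particular,
\begin{equation}\label{cartan}
q_{ii}\neq1,\qquad q_{ij}q_{ji}=q_{ii}^{a_{ij}}.
\end{equation}
The algebra $\UD$ is generated by $\kk\Gamma$ and $x_1,\dots,x_\theta$, with
relations
\begin{align*}
gx_i&=\chi_i(g)x_ig &&(g\in\Gamma),\\
(\ad_cx_i)^{1-a_{ij}}(x_j)&=0 &&(i\ne j,\ i\sim j),\\
x_ix_j-q_{ij}x_jx_i&=\lambda_{ij}(1-g_ig_j) &&(i<j,\ i\nsim j),
\end{align*}
where $\ad_c$ is the braided adjoint action. The relations in the last line are
the \emph{linking relations}. The algebra is a Hopf algebra in which $\Gamma$
consists of group-like elements and $\Delta(x_i)=x_i\ot1+g_i\ot x_i$. Hence its
antipode satisfies
\begin{equation}\label{antipode}
\mathcal S^2(g)=g,\qquad \mathcal S^2(x_i)=q_{ii}^{-1}x_i .
\end{equation}

Let $\alpha_1,\dots,\alpha_\theta$ be the simple roots. For
$\beta=\sum m_i\alpha_i$ put $\hgt\beta=\sum m_i$, $g_\beta=\prod g_i^{m_i}$ and
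$\chi_\beta=\prod\chi_i^{m_i}$. Fix a reduced expression $s_{i_1}\cdots s_{i_p}$
of the longest element of the Weyl group that runs through the components one
after another. It enumerates the positive roots as
$\beta_t=s_{i_1}\cdots s_{i_{t-1}}(\alpha_{i_t})$, $1\le t\le p$. Define $j_k$ by
$\beta_{j_k}=\alpha_k$. The root vector $x_{\beta_t}$ of \cite[Sec.~4]{AS} is a
linear combination of words in $x_1,\dots,x_\theta$ of multidegree $\beta_t$,
and $x_{\beta_{j_k}}=x_k$.

\begin{thm}[{\cite[Thm.~4.3 and its proof]{AS}}]\label{pbw}\leavevmode
\begin{enumerate}
\item[(a)] The monomials $x_{\beta_1}^{a_1}\cdots x_{\beta_p}^{a_p}g$, with
$a_t\in\NN$ and $g\in\Gamma$, form a basis of $\UD$. For $\lambda=0$, those with
$g=1$ form a basis of the subalgebra generated by the $x_i$. This subalgebra is
the Nichols algebra $\BV$ of the braided vector space $V$ with matrix $(q_{ij})$.
\item[(b)] If $i<j$ and $\beta_i,\beta_j$ belong to the same component, then
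\[
[x_{\beta_i},x_{\beta_j}]_c:=x_{\beta_i}x_{\beta_j}
-\chi_{\beta_j}(g_{\beta_i})x_{\beta_j}x_{\beta_i}
\]
is a linear combination of monomials
$x_{\beta_{i+1}}^{a_{i+1}}\cdots x_{\beta_{j-1}}^{a_{j-1}}$ with
$\sum a_t\beta_t=\beta_i+\beta_j$.
\end{enumerate}
\end{thm}

Part (b) is the Levendorskii-Soibelman formula \cite[Thm.~9.3]{DP}, transported
by the twist of \cite[Prop.~2.2]{AS}. Theorem \ref{pbw} is our only input from
the theory of quantum groups, and \cite{YZ} starts from the same input. The paper
\cite{AS} is written in characteristic zero. Nothing else below depends on the
characteristic.

\subsection{Calabi-Yau algebras}
An algebra $A$ is \emph{homologically smooth} if it has a finite resolution by
finitely generated projective bimodules. It is \emph{Calabi-Yau} (CY) of
dimension $n$ if, moreover, $\Ext^i_{A^e}(A,A^e)$ is zero for $i\neq n$ and is
isomorphic to the bimodule $A$ for $i=n$.

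Let $A$ be Noetherian. A \emph{dualizing complex} is an object
$\mathscr R\in D^b(A^e)$ which, on each side, has finite injective dimension and
finitely generated cohomology, and has $A$ as its derived endomorphism ring
through the action from the other side. It is \emph{rigid} if
$\RHom_{A^e}(A,\mathscr R\ot\mathscr R)\cong\mathscr R$. A rigid dualizing complex
is unique up to isomorphism \cite[Prop.~8.2]{V}. The next lemma is an easy case
of \cite[Prop.~8.4]{V}.

\begin{lem}\label{rigid}
Let $A$ be a Noetherian algebra with a resolution of length $n$ by finitely
generated free bimodules. Suppose that, for an automorphism $\psi$,
\begin{equation}\label{twisted}
\Ext^i_{A^e}(A,A^e)\cong\begin{cases}0,&i\ne n,\\ A_\psi,&i=n.\end{cases}
\end{equation}
Then $A$ has global dimension at most $n$, its rigid dualizing complex is
${}_\psi A[n]$, and it is CY if and only if $\psi$ is inner.
\end{lem}

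\begin{proof}
Tensoring the resolution with a one-sided module gives a free resolution of that
module, which bounds the global dimension. As ${}_\psi A$ is free of rank one on
each side, $\mathscr R={}_\psi A[n]$ is dualizing. In
$\mathscr R\ot\mathscr R\cong(A_{\psi^{-1}}\ot{}_\psi A)[2n]$ only the inner
structure is twisted. Hence
$\RHom_{A^e}(A,\mathscr R\ot\mathscr R)\cong{}_\psi(A_\psi)_{\psi^{-1}}[n]
=\mathscr R$. The last assertion holds by definition.
\end{proof}

\section{Rigid dualizing complexes of pointed Hopf algebras}

By a \emph{quantum polynomial algebra} in $n=p+s$ variables we mean an algebra
$C$ with basis $z^a=z_1^{a_1}\cdots z_n^{a_n}$, $a\in\NN^p\times\ZZ^s$, whose
variables commute up to nonzero scalars. It is a Noetherian domain
\cite[Thms.~1.2.9, 1.4.5]{MR}. Its product has the form
$z^az^b=\sigma(a,b)z^{a+b}$ for a bimultiplicative map
$\sigma\colon\ZZ^n\times\ZZ^n\to\kk^\times$. Put $\one=(1,\dots,1)$, and let $\mu$
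be the automorphism of $C$ determined by
\begin{equation}\label{mu}
c\,z^{\one}=z^{\one}\mu(c)\qquad(c\in C).
\end{equation}

All filtrations below are increasing, indexed by $\ZZ$, exhaustive and bounded
below. We begin with the choice of degrees.

\begin{lem}\label{filtration}
The algebra $A=\UD$ has an algebra filtration, with $F_{-1}A=0$, such that:
\begin{enumerate}
\item[(a)] $\Gr A$ is the quantum polynomial algebra in homogeneous variables
$x_{\beta_1},\dots,x_{\beta_p},y_1^{\pm1},\dots,y_s^{\pm1}$, where the $y_h$ commute,
$gx_{\beta_i}=\chi_{\beta_i}(g)x_{\beta_i}g$ for $g\in\Gamma$, and
$[x_{\beta_i},x_{\beta_j}]_c=0$ for $i<j$;
\item[(b)] $x_1,\dots,x_\theta$ all have the same degree $N>0$, and
$F_0A=F_{N-1}A=\kk\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose an integer $b\ge2\hgt\beta_i$ for all $i$. Let $\ell$ be the additive
function on the root lattice with $\ell(\alpha_k)=b^{j_k}$, and choose an integer
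$N>\ell(\beta_i)$ for all $i$. Give the elements of $\Gamma$ weight $0$, and give
$x_{\beta_i}$ the weight
\[
\omega_i=N\hgt\beta_i-\ell(\beta_i)+b^i .
\]
Then $\omega_{j_k}=N$ and $\omega_i>N(\hgt\beta_i-1)$. In particular,
$\omega_i\ge N$ for all $i$. Let $F_mA$ be spanned by the products of root vectors
and group elements, in any order, of total weight at most $m$. This is an algebra
filtration, and $F_0A=F_{N-1}A=\kk\Gamma$. We claim that for $i<j$,
\[
[x_{\beta_i},x_{\beta_j}]_c\in F_{\omega_i+\omega_j-1}A .
\]

Suppose that $\beta_i$ and $\beta_j$ lie in the same component. A monomial
occurring in Theorem \ref{pbw}(b) has at most $b$ factors, all of index less than
$j$. Since $N\hgt-\ell$ is additive,
\[
\omega_i+\omega_j-\sum a_t\omega_t=b^i+b^j-\sum a_tb^t\ge b^i>0 .
\]
Suppose that they lie in different components. For $k\nsim l$ we have
$q_{kl}q_{lk}=1$, so the linking relations give
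$x_kx_l-q_{kl}x_lx_k\in\kk\Gamma$, whichever of $k,l$ is smaller. Move the letters
of $x_{\beta_i}$ past those of $x_{\beta_j}$ one at a time. This writes
$[x_{\beta_i},x_{\beta_j}]_c$ as a combination of products of a group element and
$\hgt\beta_i+\hgt\beta_j-2$ letters $x_k$. Such a product has weight
$N(\hgt\beta_i+\hgt\beta_j-2)<\omega_i+\omega_j$. The claim follows.

The relations in (a) therefore hold in $\Gr A$, so $\Gr A$ is spanned by the
ordered monomials. By induction on $m$, the space $F_mA$ is spanned by the
ordered monomials of weight at most $m$. These are linearly independent by
Theorem \ref{pbw}(a). Hence the ordered monomials give a basis of $\Gr A$, each
in degree equal to its weight.
\end{proof}

The next two lemmas do not involve the datum $(\mathcal D,\lambda)$.

\begin{lem}\label{koszul}
A quantum polynomial algebra $C$ in $n$ variables has a resolution $K$ of length
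$n$ by finitely generated $\ZZ^n$-graded free bimodules such that
$K^\vee=\Hom_{C^e}(K,C^e)$ has cohomology only in degree $n$. Moreover,
$H^n(K^\vee)\cong C_\mu$, with homogeneous generator.
\end{lem}

\begin{proof}
Let $O$ be the commutative algebra in the same variables, and let $K$ be the
Koszul complex of the regular sequence $z_i\ot1-1\ot z_i$ in $O\ot O$. Its free
generators $e_J$, $J\subseteq\{1,\dots,n\}$, have degree
$\sum_{i\in J}\epsilon_i$, where $(\epsilon_i)$ is the standard basis of $\ZZ^n$,
and
\[
de_J=\sum_{i\in J}\pm\,(z_ie_{J\setminus i}-e_{J\setminus i}z_i).
\]
The complex $K$ resolves $O$. It is self-dual, so $\Hom_{O^e}(K,O^e)$ has
cohomology only in degree $n$.

A $\ZZ^n$-graded $O$-bimodule becomes a $C$-bimodule under
\[
z^a*v=\sigma(a,\deg v)\,z^av,\qquad v*z^a=\sigma(\deg v,a)\,vz^a .
\]
This is an isomorphism between the two categories of graded bimodules, and it
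does not change the underlying spaces or maps. It takes $O$ to $C$, and free
bimodules to free bimodules on the same generators. Thus $K$ is also a free
resolution of $C$. The part of $K^\vee$ of degree $\delta\in\ZZ^n$ consists of the
degree-preserving maps from $K$ to the free bimodule on one generator of degree
$-\delta$. It is therefore the same complex for $C$ as for $O$, and $K^\vee$ has
cohomology only in degree $n$.

Let $e$ be the generator of $K_n$, and let $f_i$ be the generator of $K_{n-1}$ of
degree $\one-\epsilon_i$. Then
\[
de=\sum_{i=1}^n\pm\,\sigma(\epsilon_i,\epsilon_i)
\bigl(\sigma(\epsilon_i,\one)^{-1}z_i*f_i-\sigma(\one,\epsilon_i)^{-1}f_i*z_i\bigr).
\]
The bimodule $K_n^\vee$ is free on the map $u\colon e\mapsto1\ot1$. For the inner
structure, $uz_i$ sends $e$ to $z_i\ot1$ and $z_iu$ sends $e$ to $1\ot z_i$. Hence
$H^n(K^\vee)$ is generated by $u$ subject to the relations
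\[
uz_i=\sigma(\epsilon_i,\one)\sigma(\one,\epsilon_i)^{-1}z_iu=\mu(z_i)u
\qquad(1\le i\le n).
\]
This is a presentation of $C_\mu$.
\end{proof}

\begin{lem}\label{lift}
Let $A$ be a filtered algebra, with $F_{-1}A=0$, such that $C=\Gr A$ is a quantum
polynomial algebra in $n$ homogeneous variables. Then $A$ satisfies the
hypotheses of Lemma \ref{rigid} for a filtered automorphism $\nu$ with
$\Gr\nu=\mu$.
\end{lem}

\begin{proof}
The algebra $A$ is Noetherian because $C$ is \cite[Thm.~1.6.9]{MR}. We use the
following observation. If $f\colon X\to Y$ is a filtered map and $\Gr f$ is onto,
then
\begin{equation}\label{strict}
f(F_mX)=F_mY\ \text{ for all }m,\qquad \Gr\ker f=\ker\Gr f .
\end{equation}
The first equality follows by induction on $m$. For the second, if $v\in F_mX$
and $f(v)\in F_{m-1}Y$, subtract from $v$ a preimage of $f(v)$ in $F_{m-1}X$.

\emph{The resolution.} Take $K$ from Lemma \ref{koszul}, graded by the degrees of
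the variables. Let $P_i$ be the filtered free $A$-bimodule with generators in the
same degrees as those of $K_i$, so that $\Gr P_i=K_i$. Put $M_0=A$, and suppose
that $M_i$ is a filtered bimodule such that $\Gr M_i$ is the image of $K_i$ in the
augmented complex $K\to C$. Lifting the images of the generators, we obtain a
filtered map $P_i\to M_i$ that induces $K_i\to\Gr M_i$. By \eqref{strict} this map
is onto, and its kernel $M_{i+1}$ has the image of $K_{i+1}$ as its associated
graded bimodule. In the end $M_{n+1}=0$. So $P$ is a resolution of $A$ of length
$n$ with $\Gr P=K$.

\emph{Its dual.} Filter $Q=\Hom_{A^e}(P,A^e)$ by giving the dual generators the
opposite degrees. Then $\Gr Q=K^\vee$. Let $i<n$, and let $v\in F_mQ^i$ satisfy
$dv\in F_{m-1}Q^{i+1}$. The leading term of $v$ is a cocycle of $K^\vee$, hence a
coboundary. So we can move $v$ into $F_{m-1}Q^i$ by subtracting a coboundary, and
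this does not change $dv$. Repeating this step shows that $H^i(Q)=0$ for $i<n$,
and that $dQ^{n-1}\cap F_mQ^n=d(F_mQ^{n-1})$ for all $m$. The last equality means
that $E=H^n(Q)$, with the quotient filtration, satisfies
$\Gr E=H^n(K^\vee)\cong C_\mu$.

\emph{The automorphism.} Lift the homogeneous generator of $\Gr E$ to $u\in E$,
and shift the filtration so that $u$ has degree $0$. The maps $a\mapsto au$ and
$a\mapsto ua$ induce bijections $C\to\Gr E$. By \eqref{strict} they are
isomorphisms of filtered spaces $A\to E$. Therefore $ua=\nu(a)u$ defines a
filtered automorphism $\nu$ of $A$ with $E\cong A_\nu$, and $\Gr\nu=\mu$.
\end{proof}

We also need an identity among the scalars. It is equivalent to
\cite[Lemma~4.1]{YZ}, which is proved there by comparing dualizing complexes.
The following proof is valid for any reduced expression.

\begin{lem}\label{roots}
For $1\le k\le\theta$ we have
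$\prod_{i<j_k}\chi_k(g_{\beta_i})^{-1}=\prod_{i<j_k}\chi_{\beta_i}(g_k)$.
\end{lem}

\begin{proof}
Let $\beta=\sum_{i<j_k}\beta_i$. By \eqref{cartan},
$\chi_k(g_\beta)\chi_\beta(g_k)=q_{kk}^{\langle\beta,\alpha_k^\vee\rangle}$, so it
suffices to show that $\langle\beta,\alpha_k^\vee\rangle=0$. Let $\rho$ be half
the sum of the positive roots, so that $\langle\rho,\alpha^\vee\rangle=1$ for
every simple root $\alpha$. Put $w_t=s_{i_1}\cdots s_{i_t}$. Then
$\beta_t=w_{t-1}\rho-w_t\rho$, and hence $\beta=\rho-w\rho$ for $w=w_{j_k-1}$.
Both $\alpha_k$ and $w^{-1}\alpha_k=\alpha_{i_{j_k}}$ are simple roots. Therefore
$\langle\beta,\alpha_k^\vee\rangle=1-1=0$.
\end{proof}

We can now prove the main theorem. Put
\[
\xi=\prod_{i=1}^p\chi_{\beta_i},\qquad
c_k=\prod_{i\ne j_k}\chi_{\beta_i}(g_k)=q_{kk}^{-1}\xi(g_k).
\]
Neither depends on the reduced expression.

\begin{thm}[{Yu and Zhang \cite[Thm.~2.3]{YZ}}]\label{main}
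Let $A=\UD$ for a generic datum of finite Cartan type, where $\Gamma$ has rank $s$
and there are $p$ positive roots.
\begin{enumerate}
\item[(a)] The algebra $A$ is Noetherian and homologically smooth. Its rigid
dualizing complex is ${}_\psi A[p+s]$, where
\[
\psi(g)=\xi(g)g\quad(g\in\Gamma),\qquad \psi(x_k)=c_kx_k\quad(1\le k\le\theta).
\]
\item[(b)] The algebra $A$ is CY if and only if $\xi=\varepsilon$ and
$\mathcal S^2$ is inner. Its dimension is then $p+s$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Apply Lemma \ref{lift} to the filtration of Lemma \ref{filtration}. Here
$z^{\one}=Xy$, where $X=x_{\beta_1}\cdots x_{\beta_p}$ and $y=y_1\cdots y_s$. Define
$\psi(a)=y\nu(a)y^{-1}$. Then $A_\psi\cong A_\nu$, so by Lemma \ref{rigid} it only
remains to compute $\psi$. It is a filtered automorphism, and \eqref{mu} gives
\[
cX=X\,(\Gr\psi)(c)\qquad(c\in\Gr A).
\]
In $\Gr A$ we have $gX=\xi(g)Xg$ and, by Lemma \ref{roots},
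\begin{equation}\label{leading}
x_kX=\prod_{i<j_k}\chi_k(g_{\beta_i})^{-1}\prod_{i>j_k}\chi_{\beta_i}(g_k)\;Xx_k
=c_kXx_k .
\end{equation}
Since $F_{-1}A=0$ and $F_{N-1}A=\kk\Gamma$, it follows that
\[
\psi(g)=\xi(g)g,\qquad \psi(x_k)=c_kx_k+f_k\quad\text{with }f_k\in\kk\Gamma .
\]
Applying $\psi$ to the relation $g_kx_k=q_{kk}x_kg_k$ yields
$g_kf_k=q_{kk}f_kg_k$. As $\kk\Gamma$ is commutative and $q_{kk}\neq1$, we get
$f_k=0$.

(b) By Lemma \ref{rigid}, $A$ is CY if and only if $\psi$ is inner. Because
$\Gr A$ is a domain, the units of $A$ lie in $F_0A=\kk\Gamma$. Thus an inner
automorphism fixes $\Gamma$, and $\psi$ can be inner only if $\xi=\varepsilon$.
When $\xi=\varepsilon$ we have $c_k=q_{kk}^{-1}$, so $\psi=\mathcal S^2$ by
\eqref{antipode}.
\end{proof}

The homological integral, on which the original proof is based, can now be read
off.

\begin{cor}[{\cite[Thm.~2.2]{YZ}}]
The algebra $A=\UD$ is Artin-Schelter regular of global dimension $n=p+s$. On its
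left homological integral $\Ext^n_A({}_A\kk,A)$, each $g\in\Gamma$ acts by $\xi(g)$
and each $x_k$ acts by zero.
\end{cor}

\begin{proof}
Let $P$ and $Q$ be as in the proof of Lemma \ref{lift}. The complex $P\ot_A\kk$ is
a free resolution of ${}_A\kk$, and $\Hom_A(P\ot_A\kk,A)\cong\kk\ot_AQ$. Up to a
shift, $Q$ is a free resolution of $A_\psi$, which is itself a free left module.
So $\Ext^i_A({}_A\kk,A)$ vanishes for $i\ne n$ and equals
$\kk\ot_AA_\psi=\kk_{\varepsilon\psi}$ for $i=n$. In the same way,
$\Ext^i_A(\kk_A,A)$ vanishes for $i\neq n$ and is one-dimensional for $i=n$. By
Lemma \ref{rigid}, the global dimension and the injective dimensions of $A$
equal $n$.
\end{proof}

\section{Rigid dualizing complexes of Nichols algebras}

The lemmas of Section 2 apply equally well when the group is left out.

\begin{thm}[{\cite[Thm.~3.9]{YZ}}]\label{nichols}
The Nichols algebra $R=\BV$ has rigid dualizing complex ${}_\varphi R[p]$, where
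$\varphi(x_k)=c_kx_k$. It is CY if and only if $c_k=1$ for all $k$.
\end{thm}

\begin{proof}
The proof of Lemma \ref{filtration}, with $\lambda=0$ and without the group
elements, gives a filtration of $R$ with $F_{N-1}R=\kk$. Its associated graded
algebra is the quantum polynomial algebra in $x_{\beta_1},\dots,x_{\beta_p}$. In
particular, the units of $R$ are scalars, and the only inner automorphism is the
identity. By Lemma \ref{lift} and \eqref{leading}, $R$ satisfies the hypotheses of
Lemma \ref{rigid} for an automorphism $\varphi$ with $\varphi(x_k)=c_kx_k+f_k$ and
$f_k\in\kk$.

Let $\gamma$ be the automorphism of $R$ given by conjugation with $g_k$. Transport
of structure along $\gamma$ preserves the isomorphism class of
$\Ext^p_{R^e}(R,R^e)$. Hence $R_\varphi\cong R_{\gamma^{-1}\varphi\gamma}$, and so
$\varphi\gamma=\gamma\varphi$. Evaluating at $x_k$ gives $q_{kk}f_k=f_k$, whence
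$f_k=0$. Both assertions now follow from Lemma \ref{rigid}.
\end{proof}

In \cite{YZ} the scalar $c_k$ appears as the double product in \eqref{leading}.
The two forms agree for every reduced expression, by Lemma \ref{roots}.

\begin{cor}[{\cite[Sec.~4]{YZ}}]
If $\theta\ge1$, then $\UD$ and $\BV$ are not both CY.
\end{cor}

\begin{proof}
If $\UD$ is CY, then $\xi=\varepsilon$, and so $c_1=q_{11}^{-1}\ne1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} N. Andruskiewitsch and H.-J. Schneider, \emph{A characterization of
quantum groups}, J. Reine Angew. Math. 577 (2004), 81--104.

\bibitem{BFF} T. Backhaus, X. Fang and G. Fourier, \emph{Degree cones and monomial
bases of Lie algebras and quantum groups}, arXiv:1605.00417.

\bibitem{BZ} K. A. Brown and J. J. Zhang, \emph{Dualising complexes and twisted
Hochschild (co)homology for noetherian Hopf algebras}, J. Algebra 320 (2008),
1814--1850.

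\bibitem{BGL} J. L. Bueso, J. G\'omez-Torrecillas and F. J. Lobillo,
\emph{Re-filtering and exactness of the Gelfand-Kirillov dimension}, Bull. Sci.
Math. 125 (2001), 689--715.

\bibitem{C} S. Chemla, \emph{Rigid dualizing complex for quantum enveloping
algebras and algebras of generalized differential operators}, J. Algebra 276
(2004), 80--102.

\bibitem{DK} C. De Concini and V. G. Kac, \emph{Representations of quantum groups
at roots of $1$}, Progr. Math. 92, Birkh\"auser, 1990, 471--506.

\bibitem{DP} C. De Concini and C. Procesi, \emph{Quantum groups}, Lecture Notes in
Math. 1565, Springer, 1993, 31--140.

\bibitem{GY} K. R. Goodearl and M. T. Yakimov, \emph{Unipotent and Nakayama
automorphisms of quantum nilpotent algebras}, arXiv:1311.0278.

\bibitem{HVZ} J.-W. He, F. Van Oystaeyen and Y. Zhang, \emph{Cocommutative
Calabi-Yau Hopf algebras and deformations}, J. Algebra 324 (2010), 1921--1939.

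\bibitem{LWW} L.-Y. Liu, S.-Q. Wang and Q.-S. Wu, \emph{Twisted Calabi-Yau property
of Ore extensions}, J. Noncommut. Geom. 8 (2014), 587--609.

\bibitem{MR} J. C. McConnell and J. C. Robson, \emph{Noncommutative Noetherian
Rings}, Grad. Stud. Math. 30, Amer. Math. Soc., 2001.

\bibitem{SL} Y. Shen and D.-M. Lu, \emph{Note on Nakayama automorphisms of PBW
deformations and Hopf actions}, arXiv:1504.06160.

\bibitem{V} M. Van den Bergh, \emph{Existence theorems for dualizing complexes over
non-commutative graded and filtered rings}, J. Algebra 195 (1997), 662--679.

\bibitem{WZ} Q. Wu and R. Zhu, \emph{Nakayama automorphisms and modular derivations
in filtered deformations}, J. Algebra 572 (2021), 381--421.

\bibitem{Ye} A. Yekutieli, \emph{The rigid dualizing complex of a universal
enveloping algebra}, J. Pure Appl. Algebra 150 (2000), 85--93.

\bibitem{YZ} X. Yu and Y. Zhang, \emph{Calabi-Yau pointed Hopf algebras of finite
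Cartan type}, J. Noncommut. Geom. 7 (2013), 1105--1144. Statements are numbered
as in arXiv:1111.3342.

\bibitem{Z} J. J. Zhang, \emph{Twisted graded algebras and equivalences of graded
categories}, Proc. London Math. Soc. 72 (1996), 281--311.

\end{thebibliography}

\end{document}
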